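# Logarithmically many sites give a benign landscape for branch-length estimation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Branch-length estimation asks for the edge lengths of an evolutionary tree with $n$ leaves, given the states of $m$ independent sites at the leaves. The log-likelihood is not concave, yet hill climbing works well in practice. For the symmetric two-state model with short branches, Clancy, Lyu and Roch proved strong concavity near the truth when $m$ is exponential in the diameter of the tree. They conjectured that $m=O(\log n)$ suffices and asked whether a good initial guess is necessary. We prove their conjecture for every reversible substitution model with positive rates. For the classical DNA models, from Jukes–Cantor to Tamura–Nei, we also prove a global result: with $O(\log n)$ sites and a minimal admissible branch length, the likelihood has exactly one stationary point.

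## 1 Introduction

### 1.1 Background

Let $T=(V,E)$ be an unrooted binary tree with $n\ge3$ leaves. Let $Q$ be a rate matrix on a finite set $\mathcal S$, with positive off-diagonal entries and reversible with respect to a distribution $\pi$. Put $P_t=e^{tQ}$. Given branch lengths $t=(t_e)$, a *history* $Y:V\to\mathcal S$ has probability
$$w_t(Y)=\prod_{v\in V}\pi(Y_v)\prod_{e=uv\in E}\frac{P_{t_e}(Y_u,Y_v)}{\pi(Y_v)} .$$
Let $p_t$ be the law of its restriction to the leaves.

We observe the leaf patterns $\sigma^{(1)},\dots,\sigma^{(m)}$ of independent histories $X^{(1)},\dots,X^{(m)}$ with unknown lengths $t^*$. The standard estimator [6] maximizes
$$\ell(t)=\frac1m\sum_{j=1}^m\log p_t(\sigma^{(j)}).$$
This is a basic step of likelihood-based phylogenetic software, which usually optimizes one branch at a time.

### 1.2 Prior arts and motivation

In the simplest models $\ell$ is unimodal in each single coordinate [7], although this can already fail for Kimura's model [5]. In several coordinates, Steel [12] and Chor et al. [1] constructed data with multiple maxima, and Rogers and Swofford [11] studied their frequency by simulation. Roch and Sly [10] showed that $O(\log n)$ sites suffice for the global maximizer when the branch lengths are short and lie on a known lattice. For Gaussian latent trees, the population likelihood has a unique nontrivial stationary point [4].

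The closest results are those of Clancy, Lyu and Roch on the two-state Cavender–Farris–Neyman (CFN) model. They assume that the true and candidate lengths all lie within constant factors of a small number $\delta$. On this box they prove strong concavity of $\mathbb E\ell$ [2], and of $\ell$ itself when
$$m\ge (C/\delta)^{\operatorname{diam}(T)+8}$$
[3]. This bound is polynomial in $n$ for balanced trees and exponential for caterpillars. They deduce that coordinate maximization converges if it starts within $O(\delta)$ of $t^*$. They leave two questions open:

*Does a number of sites logarithmic in $n$ suffice [2]? Can the assumption on the initial point be removed [3]?*

### 1.3 Our contributions

We optimize over $\mathcal D=[f,\infty)^E$, where $f>0$ is a lower bound on the true lengths. We treat $\ell$ together with its penalized versions
$$\ell_\mu(t)=\ell(t)-\mu\sum_et_e,\qquad 0\le\mu\le1 .$$
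A point $t\in\mathcal D$ is *stationary* for $\ell_\mu$ if $\partial_e\ell(t)\le\mu$ for all $e$, with equality whenever $t_e>f$. Every local maximizer is stationary.

The global result needs one condition on the model.

**(O)** For all $x,y,s\in\mathcal S$, the sign ($+$, $0$ or $-$) of $P_t(x,s)-P_t(y,s)$ is the same for all $t>0$.

By Lemma 8, (O) holds for the CFN, Jukes–Cantor, Kimura two- and three-parameter, F81, HKY and Tamura–Nei models, with arbitrary positive parameters.

**Theorem 1.** *Let $Q$ satisfy (O) and let $A\ge2$ be an integer. There are $\delta_0,c,C>0$, depending only on $Q$ and $A$, with the following property. Let $\delta\le\delta_0$, $\delta^A\le f\le\delta$ and $t^*\in[f,\delta]^E$, on any binary tree. If*
$$m\ge C\,\delta f^{-2}\log n, \tag{1}$$
*then with probability at least $1-\exp(-cmf^2/\delta)$, each $\ell_\mu$ with $0\le\mu\le1$ has exactly one stationary point $\hat t_\mu$ in $\mathcal D$. This point is its global maximizer.*

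**Corollary 1.**

(a) *Let $Q$ be arbitrary, with or without (O), and let $K\ge1$. Suppose that $\delta\le\delta_0$, $t^*\in[\delta/K,\delta]^E$ and $m\ge C\delta^{-1}\log n$. Then with probability at least $1-e^{-c\delta m}$,*
$$-C\delta^{-1}I\preceq\nabla^2\ell(t)\preceq-c\delta^{-1}I\qquad\text{for all }t\in[\delta/K,\delta]^E .$$
*Here the constants depend only on $Q$ and $K$.*

(b) *In Theorem 1, let $\log n\le u\le fm$. Outside a further event of probability $e^{-u}$, we have $\|\hat t_0-t^*\|_\infty\le C\sqrt{\delta u/m}$.*

(c) *On the event of Theorem 1, for the CFN, Jukes–Cantor and F81 models and any $\mu\in(0,1]$, cyclic coordinate maximization of $\ell_\mu$ over $\mathcal D$ converges to $\hat t_\mu$ from every initial point.*

**Remark 1.** Part (a) settles the first question. Theorem 1 and part (c) answer the second, with two qualifications. We impose the minimal length $f$, which may be any fixed power of $\delta$. Part (c) also uses an arbitrarily small penalty to keep the iterates bounded. We make no claim for long true branches, and no global claim without (O).

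**Remark 2.** The factor $\log n$ in Theorem 1 is necessary. Take the CFN model on a tree with at least $n/4$ pairs of sibling leaves. Different pairs disagree independently, each with probability at least $cf$ per site. So for fixed $f$ and $m\le c(f)\log n$, some pair disagrees at every site, with probability tending to one. Let $\theta_1,\theta_2$ be the correlations along its two edges. Each site likelihood is then proportional to $1-\theta_1\theta_2+(\theta_1-\theta_2)z$, where $z$ does not depend on $\theta_1,\theta_2$. Lowering both by the same amount increases $\ell$ at a positive rate, so $\ell$ has no stationary point.

**Remark 3.** The strategy of proving concavity by diagonal dominance comes from [2]. The robustness of ancestral reconstruction to wrong lengths was studied for CFN in [14]. We also use the classical Peierls argument [9] and van den Berg's swapping of disagreement clusters [13]. The new ingredients are a reduction to subtrees of bounded size that is uniform in $t$, and a priori bounds derived from the stationarity equations.

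### 1.4 Notations

We write $\hat{\mathbb E}$ and $\hat{\mathbb P}$ for averages over the $m$ sites, and $X,\sigma$ for the history and pattern of a site. A history $Y$ has a *change* on $uv$ if $Y_u\ne Y_v$. A *cluster* is a nonempty connected set of internal vertices. For edges $e,h$, let $d(e,h)$ be the number of vertices on the path between them, so that $d(e,e)=0$ and adjacent edges have distance 1.

We put $\langle g,h\rangle=\sum_x\pi(x)g(x)h(x)$. The indicator of a state $s$ is $\mathbf 1_s$, and $\lambda$ is the spectral gap of $Q$.

The constants $c,C$ and those implicit in $\lesssim,\asymp$ may depend on $Q$, $A$ and the parameters $M,L$ below. They never depend on $T,\delta,f,m$. We always take $\delta$ small in terms of all constants.

### 1.5 Organization

Section 2 reduces the results to three lemmas, one for each of three regions of $\mathcal D$. Section 3 proves these lemmas. Section 4 contains the supporting estimates.

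## 2 Proof of the main result

A change on a very short edge may be less likely than several nearby changes with the same effect. We therefore use an effective length. A *cut* for $e$ is a set of edges that meets every path between two leaves on opposite sides of $e$. Define
$$B_e(t)=\max_{H\text{ a cut for }e}\ \prod_{h\in H}t_h,\qquad B_e^*=B_e(t^*)\in[f,\delta].$$
For $M,L\ge1$, we divide $\mathcal D$ as follows:

- $\mathcal R_1=\{t\in\mathcal D:\max_et_e>M\delta\}$,
- $\mathcal R_2=\{t\in[f,M\delta]^E: B_e(t)/B^*_e\notin[1/L,L]\text{ for some }e\}$,
- $\mathcal R_3(L)=\{t\in[f,M\delta]^E: B_e(t)/B^*_e\in[1/L,L]\text{ for all }e\}$.

In the next three lemmas, $f$ and $t^*$ are as in Theorem 1 and (1) holds with $C$ large. Each conclusion holds with probability at least $1-\exp(-cmf^2/\delta)$. Only Lemma 1 uses (O).

**Lemma 1.** *Under (O), there is $M=M(Q,A)$ such that no $\ell_\mu$ has a stationary point in $\mathcal R_1$.*

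**Lemma 2.** *For every $M$ there is $L=L(Q,A,M)$ such that no $\ell_\mu$ has a stationary point in $\mathcal R_2$.*

**Lemma 3.** *For all $M,L$ there is $c_1>0$ such that, for all $t\in\mathcal R_3(L)$ and all $e$,*
$$c_1\le-B_e^*\,\partial_e^2\ell(t)\le C,\qquad \sum_{h\ne e}\sqrt{B_e^*B_h^*}\,|\partial_e\partial_h\ell(t)|\le c_1/2 .$$

**Proof of Theorem 1.** Take $M$ and $L$ from Lemmas 1 and 2. Then all stationary points lie in $\mathcal R_3(L)$.

Let $t^\circ$ lie on a segment between two points of $\mathcal R_3(L)$. It dominates half of one endpoint coordinatewise, and $t^\circ_h\le LB_h^*$ for all $h$. Lemma 5(i),(ii) gives $t^\circ\in\mathcal R_3((2L)^A)$. By Lemma 3 for this larger region and Gershgorin's theorem, $\nabla^2\ell(t^\circ)$ is negative definite.

Two stationary points $t,\tilde t$ of $\ell_\mu$ satisfy $(\nabla\ell(\tilde t)-\nabla\ell(t))\cdot(\tilde t-t)\ge0$. Hence they coincide.

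For $\mu>0$ a global maximizer exists, because $\ell\le0$. It is stationary, so it lies in $[f,M\delta]^E$. Any limit point of these maximizers as $\mu\to0$ maximizes $\ell$. ∎

**Proof of Corollary 1.** (a) Apply Lemma 3 with $f=\delta/K$, $A=2$, $M=1$ and $L=K$. On the box we have $B_e(t)=t_e$, because $\delta^2<f$.

(b) By (2), (3) below and Lemma 5(iii), the centered variable $\partial_e\log p_{t^*}(\sigma)$ lies in $[-C,C/B^*_e]$. Its variance is therefore $\lesssim1/B_e^*$. Bernstein's inequality gives
$$\max_e\sqrt{B_e^*}\,|\partial_e\ell(t^*)|\lesssim\sqrt{u/m}$$
with probability at least $1-e^{-u}$.

Let $\Delta=\hat t_0-t^*$, and let $e$ attain $z=\max_h|\Delta_h|/\sqrt{B_h^*}$. Integrating Lemma 3 along the segment from $t^*$ to $\hat t_0$ gives
$$\operatorname{sign}(\Delta_e)\sqrt{B_e^*}\,\big(\partial_e\ell(\hat t_0)-\partial_e\ell(t^*)\big)\le-c_1z/2 .$$
Stationarity gives $\Delta_e\,\partial_e\ell(\hat t_0)\ge0$. Thus $z\lesssim\sqrt{u/m}$, and (b) follows from $B^*_h\le\delta$.

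(c) In these models $p_t$ is affine in each $\theta_e=e^{-\lambda t_e}$. So $\ell_\mu$ is strongly concave in $\theta_e\in(0,1]$, with modulus $\mu/\lambda$. Each update therefore gains at least $\mu/(2\lambda)$ times the square of its step in $\theta_e$. The iterates stay in a compact superlevel set and the steps tend to zero. Hence every limit point is stationary, and equals $\hat t_\mu$. ∎

## 3 Proofs of technical results in Section 2

We first introduce the objects common to the three proofs.

*Scores.* Let $u_e(Y)=\partial_e\log w_t(Y)$, and suppose that $t_e\in[f,M\delta]$. The factor of $e$ in $w_t(Y)$ is $\asymp t_e$ if $Y$ has a change on $e$, and $\asymp1$ otherwise. Moreover,
$$u_e\asymp1/t_e\ \text{ at a change},\qquad -u_e\asymp1\ \text{ otherwise},\qquad|\partial_eu_e|\lesssim f^{-2}.\tag{2}$$
Let $\mathbb E_\sigma$ denote the posterior expectation given $\sigma$, under the lengths $t$. Differentiation gives the standard identities [8]
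$$\partial_e\log p_t=\mathbb E_\sigma u_e,\qquad \partial_e\partial_h\log p_t=\operatorname{Cov}_\sigma(u_e,u_h)+\mathbf 1_{e=h}\,\mathbb E_\sigma\partial_eu_e.\tag{3}$$

*Heavy clusters.* A cluster of size $k$ touches $2k+1$ edges, of which $k+2$ are boundary edges. Call it *heavy* at a site if $X$ has changes on more than $k/(6A)$ of the edges it touches. Let $N_v$ be the largest size of a heavy cluster containing $v$, or $0$ if there is none. These variables do not depend on $t$. Put
$$r=12A^2,\qquad\zeta=\varepsilon f^2/\delta ,$$
where $\varepsilon\in(0,1)$ is a small constant chosen after $M$ and $L$. Implicit constants do not depend on $\varepsilon$.

*Local model.* For an edge $e$, the edges $h$ with $d(e,h)\le4r$ form a binary tree $T_e$ of bounded size. Let $\xi$ be the restriction of $X$ to the leaves of $T_e$. Write $q^*$ for its law and $\hat q$ for its empirical law.

For $t\in[f,M\delta]^E$, put $t'_h=t_h$ if $d(e,h)\le3r$, and $t'_h=M\delta$ otherwise. Let $q$ be the leaf law of $T_e$ with lengths $t'$. We call $h$ *near* if $d(e,h)\le r$.

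*The good event.* By Lemma 4 we may assume that, for all $v,s,e,\xi$,
$$\hat{\mathbb P}(X_v=s)\ge\pi(s)/2,\qquad \hat{\mathbb P}(N_v\ge1)\le C_1\delta,\tag{4}$$
$$\hat{\mathbb E}[N_v;N_v\ge r]\le\zeta,\qquad|\hat q(\xi)-q^*(\xi)|\le q^*(\xi)/2+\zeta .\tag{5}$$
Here $C_1$ depends only on $Q$ and $A$. The rest of this section is deterministic.

### 3.1 Proof of Lemma 1

Let $t$ be stationary. For adjacent vertices $u,v$, let $a_{uv}(x)$ be the probability under $t$ of the observed states on $u$'s side of $uv$, given the state $x$ at $u$. We rescale $a_{uv}$ to have maximum 1.

Fix an internal vertex $v$, with neighbors $u_1,u_2,u_3$ and incident lengths $t_1,t_2,t_3$. For $\alpha>0$, let $\mathcal G$ be the set of sites at which
$$\|a_{u_iv}-\mathbf 1_{X_v}\|_\infty\le\alpha\quad\text{for }i=1,2,$$
and put $\rho=\hat{\mathbb P}(\mathcal G^c)$. We claim that there are $\alpha$ and $C_0$, depending only on $Q$, such that
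$$\rho\le\alpha\quad\Longrightarrow\quad\max(t_1,t_2)\le\max(f,C_0\rho).\tag{6}$$
Nothing is assumed here about the third direction.

Granting (6), take $M=\max(1,3C_0C_1)$ and root $T$ at a leaf. We show by induction from the bottom that the edges from each internal vertex $v$ to its children $u_1,u_2$ have length at most $M\delta$.

Consider a site with $N_v=N_{u_1}=N_{u_2}=0$. There is no change on the edges at $v$. By the induction hypothesis, Lemma 6(ii) applies to $u_1$ and $u_2$, so the site lies in $\mathcal G$. Thus $\rho\le3C_1\delta$ by (4), and (6) completes the induction. Choosing another root covers the remaining edge.

It remains to prove (6). From here to the end of this proof, constants do not depend on $A$ or $M$. Put $g_i=P_{t_i}a_{u_iv}$ and $W=\langle g_1g_2,g_3\rangle$. The score of the $i$th edge is
$$\psi_i=\partial_{t_i}\log p_t(\sigma)=\langle Qg_i,g_jg_k\rangle/W,\qquad\{i,j,k\}=\{1,2,3\}.$$
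Let $a=g_1g_2/\|g_1g_2\|_\infty$. We have $\|g_3\|_\infty\ge\min\pi$, because $P_t(s,s)\ge\pi(s)$. Since all off-diagonal rates are positive,
$$\langle a,Qg_3\rangle\ge c\sum_{x,y}a(x)g_3(y)-C\langle a,g_3\rangle\ge c'-C\langle a,g_3\rangle .$$
Now $\psi_3=\langle a,Qg_3\rangle/\langle a,g_3\rangle$ and $\hat{\mathbb E}\psi_3\le\mu\le1$. Therefore
$$\hat{\mathbb E}\,\langle a,g_3\rangle^{-1}\le C.\tag{7}$$

Assume that $t_1\ge t_2$ and $t_1>f$, so that $\hat{\mathbb E}\psi_1=\mu\ge0$. We use that both $QP_th$ and $P_th-\langle h,1\rangle$ have sup-norm $\lesssim e^{-\lambda t}\|h\|_\infty$. We will choose a small constant $\beta$, and then $\alpha\le\min(\beta,\min\pi/4)$.

*Case 1: $t_2\le\beta$.* Take a site in $\mathcal G$, and put $s=X_v$ and $\kappa=(Qg_1)(s)/g_1(s)$. Then $g_1(s),g_2(s)\ge\pi(s)$, so $W\gtrsim\langle a,g_3\rangle$. Also $g_2(x)\lesssim\beta$ for $x\ne s$. In the identity
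$$\psi_1-\kappa=\langle Qg_1-\kappa g_1,\,g_2g_3\rangle/W,$$
the term $x=s$ vanishes. Hence
$$|\psi_1-\kappa|\lesssim\frac{\beta e^{-\lambda t_1}}{\langle a,g_3\rangle},\qquad \kappa=\frac{(QP_{t_1})(s,s)}{P_{t_1}(s,s)}+O(\alpha e^{-\lambda t_1}).$$

By reversibility, the numbers $(QP_{t_1})(s,s)$ are nonpositive and have sum at most $-\lambda e^{-\lambda t_1}$. By (4), $\hat{\mathbb P}(\mathcal G,X_v=s)\ge\pi(s)/4$ for every $s$. At every site $g_1\gtrsim\min(t_1,1)$, so $|\psi_1|\lesssim e^{-\lambda t_1}/\min(t_1,1)$. Averaging and using (7), we obtain
$$0\le e^{\lambda t_1}\hat{\mathbb E}\psi_1\le-c+C\beta+\frac{C\rho}{\min(t_1,1)} .$$
Fix $\beta$ with $C\beta\le c/2$. Then $\min(t_1,1)\lesssim\rho\le\alpha$, which gives (6) for small $\alpha$.

*Case 2: $t_2>\beta$.* Now $t_2>f$ as well, so $\hat{\mathbb E}(\psi_1+\psi_2-\psi_3)\ge\mu\ge0$. Self-adjointness of $Q$ gives
$$\psi_1+\psi_2-\psi_3=-\langle\Gamma(g_1,g_2),g_3\rangle/W,$$
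where
$$\Gamma(g,h)(x)=\sum_{y\ne x}Q(x,y)\,(g(y)-g(x))\,(h(y)-h(x)).$$
With constants now depending on $\beta$, we have $W\asymp\langle1,g_3\rangle$. We also have
$$\|\Gamma(P_{t_1}h,P_{t_2}h')\|_\infty\lesssim e^{-\lambda(t_1+t_2)}\|h\|_\infty\|h'\|_\infty .$$

Let $Z=e^{\lambda(t_1+t_2)}\langle\Gamma(g_1,g_2),g_3\rangle/W$, and let $s_0$ be the state given by Lemma 8. Bilinearity and that lemma give:

- $Z\ge-C$ at every site;
- $Z\ge-C\alpha$ on $\mathcal G$;
- $Z\ge c-C\alpha$ on $\mathcal G\cap\{X_v=s_0\}$.

For small $\alpha$ this yields $\hat{\mathbb E}Z>0$, a contradiction. This proves (6). ∎

### 3.2 Proof of Lemma 2

Fix $t\in[f,M\delta]^E$ and an edge $e$, and write $B_h=B_h(t)$. We begin with estimates for the local model that do not use stationarity.

By Lemma 5(i), an optimal cut for $h$ lies within distance $A$ of $h$. So the effective lengths of $(T_e,t')$ are at least $B_h$ for every edge $h$ of $T_e$, and they equal $B_h$ for near $h$. Likewise, those of $(T_e,t^*)$ equal $B_h^*$ for near $h$.

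Let $h$ be near. Let $\mathcal P_h$ be the set of patterns $\xi$ that are constant on each side of $h$, with two different values. For $\xi\in\mathcal P_h$, the changes of any history extending $\xi$ form a cut for $h$, and an optimal cut arises in this way. Since $T_e$ has bounded size, $q(\xi)\asymp B_h$ and $q^*(\xi)\asymp B_h^*$. As $\zeta\le\varepsilon B^*_h$, (5) gives, for small $\varepsilon$,
$$\hat q(\mathcal P_h)\asymp B_h^* .\tag{8}$$

Let $G_h(\xi)$ be the sum of $w_{t'}(Y)u_h(Y)$ over the histories $Y$ on $T_e$ that extend $\xi$ and have a change on $h$. By (2), $G_h\asymp1$ on $\mathcal P_h$. Off $\mathcal P_h$ every such history has a second change, so $G_h\lesssim\delta$.

Put $\gamma_h=G_h/q$ and $\phi_h=\partial_h\log q$. The posterior probability of a change on $h$ is $\asymp t_h\gamma_h$. So (2), (3) and Lemma 5(iii) give
$$\gamma_h-C\le\phi_h\le C\gamma_h-c,\qquad0\le\gamma_h\lesssim1/B_h,\qquad\gamma_h\asymp1/B_h\ \text{ on }\mathcal P_h.\tag{9}$$

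Now let $t$ be stationary. By Lemma 7, $\partial_e\ell=\hat{\mathbb E}\phi_e+O(\varepsilon)$. Then (8) and (9) give $1\ge\partial_e\ell\ge cB_e^*/B_e-C$. Since $e$ was arbitrary,
$$B_h^*\lesssim B_h\qquad\text{for all }h\in E.\tag{10}$$

This bound lets us compare the true local law with $q$. Raise the lengths $t'_h$ on $T_e$ to $\max(t_h',t_h^*)$, one at a time. Effective lengths can only increase in this process. By (10) and Lemma 5(iii), each step multiplies the likelihood by at most a constant. Also $P_b(x,y)\lesssim P_{b'}(x,y)$ for $b\le b'\le1$. Hence $q^*\lesssim q$, and (5) gives
$$\hat q\lesssim q+\zeta .\tag{11}$$
For near $h$ it follows that
$$\hat{\mathbb E}[\gamma_h;\mathcal P_h^c]\lesssim\sum_{\xi\notin\mathcal P_h}G_h(\xi)+\zeta/B_h\lesssim\delta+\varepsilon.\tag{12}$$

If $t_e>f$, then (8), (9) and (12) yield
$$0\le\partial_e\ell\le-c+C\,(B_e^*/B_e+\delta+\varepsilon).$$
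For small $\varepsilon$ and $\delta$, this gives $t_e\le B_e\lesssim B^*_e$. If $t_e=f$, then $t_e\le B_e^*$ trivially. Lemma 5(ii) now gives $B_e\lesssim B_e^*$ for every $e$. Together with (10), this places $t$ in $\mathcal R_3(L)$ for a constant $L$. ∎

### 3.3 Proof of Lemma 3

Let $t\in\mathcal R_3(L)$, fix $e$, and keep the notation of Section 3.2. Now (10) holds by definition. So (11) and (12), which used only (10), also hold. For near $h$, (8), (9) and (12) give
$$B_h^*\,\hat{\mathbb E}[\phi_h^2;\mathcal P_h]\asymp1,\qquad B_h^*\,\hat{\mathbb E}[\phi_h^2;\mathcal P_h^c]\lesssim\delta+\varepsilon.\tag{13}$$

We have $\partial_e\partial_h\log q=\partial_e\partial_hq/q-\phi_e\phi_h$. On the bounded tree $T_e$ we have $|\partial_e\partial_hq|\lesssim1$, and (2) gives $|\partial_e\partial_hq/q|\lesssim f^{-2}$. So (11) implies
$$\hat{\mathbb E}\,|\partial_e\partial_hq/q|\lesssim1+\zeta/f^2=1+\varepsilon/\delta .$$
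Since $B_e^*,B_h^*\le\delta$, Lemma 7 gives, for near $h$,
$$\sqrt{B_e^*B_h^*}\;\partial_e\partial_h\ell=-\sqrt{B_e^*B_h^*}\;\hat{\mathbb E}[\phi_e\phi_h]+O(\delta+\varepsilon).$$

For $h=e$, (13) now shows that $-B_e^*\partial_e^2\ell\asymp1$.

For near $h\ne e$, the sets $\mathcal P_e$ and $\mathcal P_h$ are disjoint. Applying the Cauchy–Schwarz inequality separately on $\mathcal P_e^c$ and on $\mathcal P_h^c$, and using (13), we get
$$\sqrt{B_e^*B_h^*}\;\hat{\mathbb E}|\phi_e\phi_h|\lesssim\sqrt{\delta+\varepsilon}.$$
There are boundedly many near edges. By Lemma 7, all other edges together contribute $O(\delta\zeta/f^2)=O(\varepsilon)$ to the off-diagonal sum. Taking $\varepsilon$ small, and then $\delta$ small, finishes the proof. ∎

## 4 Appendix: Preliminaries and supporting lemmas

**Lemma 4.** *If $m\ge C\zeta^{-1}\log n$, then (4) and (5) hold with probability at least $1-e^{-c\zeta m}$.*

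**Proof.** Generating $X$ from a root shows that $j$ given edges all carry changes with probability at most $(C\delta)^j$. At most $C^k$ clusters of size $k$ contain $v$. Therefore
$$\mathbb P(N_v=k)\le C^k(C\delta)^{\lfloor k/(6A)\rfloor+1}\qquad(k\ge1).$$
In particular $\mathbb P(N_v\ge1)\lesssim\delta$, and Chernoff's bound gives both parts of (4).

Put $N'=N_v\mathbf 1_{N_v\ge r}$. Since $\zeta\ge\varepsilon\delta^{2A-1}$, we have $\mathbb Ee^{N'}-1\le C\delta^{2A}\le\zeta/2$. Hence $\mathbb P(\hat{\mathbb E}N'>\zeta)\le e^{-\zeta m/2}$. The second part of (5) follows from Bernstein's inequality.

Each inequality fails with probability at most $2e^{-c\zeta m}$, and there are $O(n)$ of them. ∎

**Lemma 5.** *On any binary tree with lengths $t\in[f,M\delta]^E$, the following hold.*

(i) *An optimal cut for $e$ has at most $A$ edges. It is either $\{e\}$, or the set of boundary edges other than $e$ of a cluster that has fewer than $A$ vertices and contains exactly one endpoint of $e$.*

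(ii) *If $L\ge1$ and $t_h\le LB_h^*$ for all $h$, then $B_e(t)\le L^AB_e^*$.*

(iii) *For every leaf pattern, the posterior probability of a change on $e$ is $\lesssim t_e/B_e(t)$. Replacing $t_e$ by $b\in[t_e,M\delta]$ multiplies the likelihood by at most $C(1+b/B_e(t))$.*

**Proof.** (i) The size bound follows from $(M\delta)^{A+1}<f\le t_e$. Let $H$ be an optimal cut. It is minimal, since all lengths are less than 1. Suppose that $e\notin H$. Then $H$ separates one endpoint of $e$ from all leaves on its side. The component of this endpoint after deleting $H\cup\{e\}$ is a cluster $S$. Its other $|S|+1$ boundary edges lie in $H$ and form a cut, so they are all of $H$.

(ii) Let $H$ be optimal for $B_e(t)$. For each $h\in H$, choose a cut for $h$ that is optimal for $t^*$. The union of these cuts is a cut for $e$. Hence $\prod_{h\in H}B_h^*\le B_e^*$, and (ii) follows from $|H|\le A$.

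(iii) The first assertion is trivial if $B_e(t)=t_e$. Otherwise, take a history with a change on $e$, and recolor the cluster in (i) with the state at the other endpoint of $e$. This removes the change on $e$ and creates changes only on the cut. The map has boundedly many preimages, and it multiplies the weight by at least $cB_e(t)/t_e$. This proves the first assertion.

Replacing $t_e$ by $b$ multiplies the weight of a history by $O(b/t_e)$ if it has a change on $e$, and by $O(1)$ otherwise. This gives the second assertion. ∎

**Lemma 6.** *Fix a history $X$.*

(i) *Let $Y,Y'$ be independent. Suppose that each is drawn from a model with lengths in $[f,M\delta]$, conditioned to agree with $X$ on some vertex set containing the leaves. Let $D$ be the set of vertices where $Y$ or $Y'$ differs from $X$. Then a given cluster $U$ that is not heavy is a component of $D$ with probability at most $(C\sqrt\delta)^{|U|}$.*

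(ii) *If $N_u=0$, and all edges on $u$'s side of $uv$ (excluding $uv$) have lengths in $[f,M\delta]$, then $\|a_{uv}-\mathbf 1_{X_u}\|_\infty\lesssim\delta^{3/2}$.*

**Proof.** (i) Let $k=|U|$, and let $j\le k/(6A)$ be the number of changes of $X$ on edges touching $U$. Suppose that $U$ is a component of $D$. Then $Y$ or $Y'$ has a change on each boundary edge where $X$ has none. There are at least $k+2-j$ such edges.

Reset both histories to $X$ on $U$. This respects the conditioning and is at most $C^k$-to-one. The ratio of the old joint weight to the new one is at most
$$C^k(M\delta)^{k+2-j}f^{-2j}\le C^k\delta^{k+2-(2A+1)j}\le(C\sqrt\delta)^k .$$

(ii) This is trivial if $u$ is a leaf. Otherwise, consider histories $Y$ on $u$'s side that agree with $X$ at the leaves and have $Y_u\ne X_u$. Reset $Y$ to $X$ on the component of $\{Y\ne X\}$ containing $u$. A component of size $k$ has $k+1$ boundary edges on this side, and it is not heavy. The same count gives, for $x\ne X_u$,
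$$\frac{a_{uv}(x)}{a_{uv}(X_u)}\le\sum_{k\ge1}C^k\delta^{k/2+1}\lesssim\delta^{3/2}.\qquad∎$$

**Lemma 7.** *Assume (5). For all $t\in[f,M\delta]^E$, all $e$ and all near $h$,*
$$|\partial_e\ell-\hat{\mathbb E}\,\partial_e\log q|\lesssim\zeta/f,\qquad|\partial_e\partial_h\ell-\hat{\mathbb E}\,\partial_e\partial_h\log q|\lesssim\zeta/f^2 .$$
*Moreover, $\sum_{h:\,d(e,h)>r}|\partial_e\partial_h\ell|\lesssim\zeta/f^2$.*

**Proof.** Fix a site. In the setting of Lemma 6(i), let $U_v$ be the component of $D$ containing $v$, or the empty set if $v\notin D$. Separating heavy clusters from the others gives
$$\mathbb E\big[|U_v|;|U_v|\ge r\big]\le N_v\mathbf 1_{N_v\ge r}+C\delta^{r/2}.\tag{14}$$
By (5), the right side has average $O(\zeta)$ over the sites.

For the first two bounds, draw $Y$ from the posterior under $t$. Independently draw $Y'$ under $t'$, conditioned to equal $X$ outside the internal vertices of $T_e$. On $T_e$, the history $Y'$ has the posterior law of the local model. Let $F$ be the set of endpoints of near edges. Let $Z$ be the union of the components of $\{Y\ne Y'\}$ that meet $F$.

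Suppose that all these components have fewer than $r$ vertices. Then every edge touching $Z$ is within distance $2r$ of $e$. So $t=t'$ on these edges, and neither history is conditioned on $Z$. Exchanging $Y$ and $Y'$ on $Z$ is therefore a weight-preserving involution of this event. It exchanges $Y|_F$ and $Y'|_F$.

Since $\{Y\neq Y'\}\subset D$, the laws of $Y|_F$ and $Y'|_F$ differ in total variation by at most $\sum_{v\in F}\mathbb P(|U_v|\ge r)$. Now (2), (3) and (14) give the first two bounds.

For the last bound, let $Y,Y'$ be independent posterior samples under $t$. Let $Z$ be the component of $\{Y\ne Y'\}$ that meets $e$, or the empty set if there is none. We have
$$2\operatorname{Cov}_\sigma(u_e,u_h)=\mathbb E\,(u_e(Y)-u_e(Y'))(u_h(Y)-u_h(Y')).$$
If $h$ does not touch $Z$, the exchange on $Z$ reverses the sign of the integrand. So that event contributes zero.

At most $3|Z|$ edges touch $Z$. If one of them has $d(e,h)>r$, then $|Z|\ge r$. Thus
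$$\sum_{h:\,d(e,h)>r}|\operatorname{Cov}_\sigma(u_e,u_h)|\lesssim f^{-2}\,\mathbb E\big[|Z|;|Z|\ge r\big].$$
Applying (14) at the two endpoints of $e$ and averaging over the sites completes the proof. ∎

**Lemma 8.** *Assume (O). Then $\Gamma(P_t\mathbf 1_s,P_{t'}\mathbf 1_s)\ge0$ for all $s$ and all $t,t'>0$. Moreover, there is a state $s_0$ such that, for every $\beta>0$,*
$$\Gamma(P_t\mathbf 1_{s_0},P_{t'}\mathbf 1_{s_0})(x)\ge c(\beta)\,e^{-\lambda(t+t')}\qquad\text{for all }x\in\mathcal S,\ t,t'\ge\beta,$$
*with $c(\beta)>0$. All models listed in Section 1.3 satisfy (O).*

**Proof.** By (O), every term in the sum defining $\Gamma$ is nonnegative.

As $t\to\infty$, the function $h_t=e^{\lambda t}(P_t\mathbf 1_s-\pi(s))$ converges to the projection $h_\infty$ of $\mathbf 1_s$ on the eigenspace of $-\lambda$. Choose $s=s_0$ so that $h_\infty\ne0$. This function has mean zero, so for each $x$ there is $y$ with $h_\infty(y)\ne h_\infty(x)$. By (O), $h_t(y)-h_t(x)$ has the same strict sign for all $t\in(0,\infty]$. By compactness it is bounded away from zero on $[\beta,\infty]$. The term of $y$ in $\Gamma$ gives the lower bound.

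We now check the models. For CFN, Jukes–Cantor and F81,
$$P_t(x,s)=e^{-\lambda t}\mathbf 1_{x=s}+(1-e^{-\lambda t})\pi(s),$$
and (O) is clear.

In the Tamura–Nei model, which contains HKY, let $J$ be the class of $s$ (purines or pyrimidines). For suitable $b,b_J>0$,
$$\frac{P_t(x,s)}{\pi(s)}=1+e^{-bt}\Big(\frac{\mathbf 1_{x\in J}}{\pi(J)}-1\Big)+e^{-b_Jt}\Big(\frac{\mathbf 1_{x=s}}{\pi(s)}-\frac{\mathbf 1_{x\in J}}{\pi(J)}\Big).$$
This is strictly largest at $x=s$ and is constant off $J$. Its value at the other state of $J$, minus its value off $J$, is $(e^{-bt}-e^{-b_Jt})/\pi(J)$. This difference has constant sign.

In Kimura's models, let $b_1,b_2,b_3$ be the rates of the three substitution types. Let $P_t(i)$ be the probability of net type $i$, with $0$ meaning no difference. For $\{i,j,k\}=\{1,2,3\}$,
$$P_t(0)-P_t(i)=\tfrac12e^{-2b_it}\big(e^{-2b_jt}+e^{-2b_kt}\big),\qquad P_t(i)-P_t(j)=\tfrac12e^{-2b_kt}\big(e^{-2b_jt}-e^{-2b_it}\big).$$
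Both expressions have constant sign. ∎
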